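\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\bt}{b^{(2)}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
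\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}

\title[$L^2$-Betti numbers and the field of coefficients]{$L^2$-Betti numbers arising from a group depend on the field of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\pagestyle{plain}

\begin{abstract}
We obtain a formula for $\ell^2$-Betti numbers as sums over finite towers, for groups of lamplighter type whose lamps need not commute. As an application, we construct a finitely generated elementary amenable group for which the sets of $\ell^2$-Betti numbers with rational, real and complex coefficients are pairwise different. No finitely generated field of coefficients produces all the $\ell^2$-Betti numbers of this group. We also prove that every countable group gives rise to only countably many $\ell^2$-Betti numbers with complex coefficients. Together, these results answer both parts of a question of Grabowski.
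\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and the coefficient problem}\label{section-introduction}

Atiyah \cite{Ati} attached $\ell^2$-Betti numbers to free cocompact actions of a discrete group $G$ on a manifold, and asked which values they take. The question has an algebraic form. A matrix over the group algebra $KG$, where $K$ is a subfield of $\C$, acts on a finite sum of copies of $\ell^2(G)$, and its kernel has a von Neumann dimension. We write $\calC(G,K)$ for the set of these dimensions, and $\calG(G,K)$ for the subgroup of $\R$ that they generate. The numbers coming from topology correspond to $K=\Q$.

For many groups the field plays no role. If $G$ is torsion-free and satisfies the Strong Atiyah Conjecture over $\C$, then $\calC(G,K)$ is the set of non-negative integers for every $K$. This covers free groups and torsion-free elementary amenable groups, by Linnell \cite{Lin93}, and locally indicable groups, by Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL}.

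The sets become much larger when the finite subgroups of $G$ have unbounded order. Grigorchuk and \.Zuk \cite{GZ} found the value $\frac13$ for the lamplighter group $\Z_2\wr\Z$, see also \cite{DiSc}. Irrational values were obtained by Austin \cite{Aus}, Grabowski \cite{Gra14,Gra16}, Pichot, Schick and \.Zuk \cite{PSZ}, and Lehner and Wagner \cite{LW}. Ara and Claramunt \cite{AC} produced large explicit families of them for the lamplighter group. All these numbers are realized with rational coefficients, and the following question appears as \cite[Question 2]{Gra14}.

\begin{question*}[Grabowski]
Does the equality $\calC(G,\Q)=\calC(G,\C)$ hold for all countable groups $G$? Is $\calC(G,\C)$ at least always countable?
\end{question*}

The first part is asked again, with $\R$ in place of $\C$, in the last problem of the introduction of \cite{Gra16}. That paper shows that the answer is negative for Novikov--Shubin invariants. For $\ell^2$-Betti numbers, the strongest result we know is the base change theorem of Jaikin-Zapirain \cite{Jaik}. If $G$ is sofic, it says that the dimension of a kernel does not depend on how the field generated by the coefficients is embedded in $\C$. It follows that $\calC(G,\C)$ is countable for sofic $G$, and that algebraic coefficients only give rational multiples of elements of $\calC(G,\Q)$. This leaves open the first part of the question, even for amenable groups, and the second part for groups that are not sofic.

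We settle both parts. Put $\zeta_p=e^{2\pi i/p}$. Our main result is the following.

\begin{theorem}[Theorem \ref{theorem-main}]\label{theorem-intro.main}
There are an elementary amenable group $G$ with five generators and numbers $\alpha_p\in\calC(G,\Q(\zeta_p))$, one for each odd prime $p$, such that the following holds for every subfield $K\subseteq\C$.
\begin{enumerate}[a),leftmargin=1cm]
\item The number $[K(\zeta_p):K]\,\alpha_p$ belongs to $\calC(G,K)$.
\item If $q$ is a positive integer and $q\alpha_p\in\calG(G,K)$, then $q$ is divisible by the largest power of $2$ dividing $[K(\zeta_p):K]$.
\end{enumerate}
\end{theorem}

Taking $p=5$ and $p=3$, we get
$$\calC(G,\Q)\subsetneq\calC(G,\R)\subsetneq\calC(G,\C).$$
Moreover, the sets $\calC(G,K)$ form a family of the cardinality of the continuum, and no finitely generated field $K$ gives all of $\calC(G,\C)$ (Corollary \ref{corollary-fields}). The second part of the question has the opposite answer.

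\begin{theorem}[Theorem \ref{theorem-countable}]
The set $\calC(G,\C)$ is countable for every countable group $G$.
\end{theorem}

The starting point for Theorem \ref{theorem-intro.main} is the method of \cite[Subsections 3.1 and 4.2]{AC}, which builds on \cite{DiSc,Gra16}. There, the lamps cut the line into finite towers, an $\ell^2$-Betti number becomes a weighted sum of kernel dimensions over these towers, and flow equations on a few parallel levels test an identity between the two ends of a block. The method shows that a given number belongs to $\calC(G,K)$. We also have to show that a number does \emph{not} belong to $\calG(G,K)$, and this requires information on all matrices over $KG$ at once.

To get such information we let the lamps fail to commute, as in the lacunary hyperbolic groups of Olshanskii, Osin and Sapir \cite{OOS}. Our group is then a very rapid limit of groups with bounded torsion, whose $\ell^2$-Betti numbers have a known denominator. The partition of the line into towers is no longer available, but a formula of the same shape survives, with the decomposition of quiver representations of type $A$ as a substitute (Proposition \ref{proposition-formula}). It allows us to compute one numerator modulo $2$. We then introduce a central commutator of order $p$ between distant lamps, in the manner of P.~Hall \cite{Hall}. A matrix over $K$ responds to this change through whole Galois orbits of characters, so the resulting numerator is divisible by $[K(\zeta_p):K]$. For our matrix over $\Q(\zeta_p)$ it is odd. A diagonal argument finishes the proof.

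The paper is organized in four further sections. Section \ref{section-preliminaries} fixes notation and states the results that we quote. Section \ref{section-towers} treats extensions by $\Z$ and proves the tower formula. In Section \ref{section-groups} we define the groups and the matrices, compute the parity mentioned above, and prove Theorem \ref{theorem-intro.main} and its corollaries. Section \ref{section-countable}, which is independent of the previous two, contains the proof of countability.

\section{Preliminaries}\label{section-preliminaries}

\subsection{\texorpdfstring{$\ell^2$}{l2}-Betti numbers with coefficients in a subfield}

All groups are countable. An $r\times s$ matrix $A$ over $\C G$ defines, by left multiplication, an operator $\ell^2(G)^s\to\ell^2(G)^r$ that commutes with the right action of $G$. We denote the von Neumann dimension by $\dim_G$, and refer to \cite[Chapter 1]{Luck} for its basic properties.

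\begin{definition}
The \emph{$\ell^2$-Betti number} of $A$ is $\bt(A;G):=\dim_G\ker A$, and its \emph{rank} is $\rk_G(A):=s-\bt(A;G)$. For a subfield $K\subseteq\C$, the set $\calC(G,K)$ consists of the $\ell^2$-Betti numbers of all matrices over $KG$. The subgroup of $\R$ generated by it is $\calG(G,K)$.
\end{definition}

If $K$ is closed under complex conjugation, square matrices give the same set, because $\ker A=\ker A^*A$. Block sums show that $\calC(G,K)$ is closed under addition. Hence every element of $\calG(G,K)$ is a difference of two elements of $\calC(G,K)$. When $G$ is given as a quotient of a group $F$ and $A$ is a matrix over $\C F$, the notation $\bt(A;G)$ refers to the image of $A$.

Let $H$ be a subgroup of $G$. A matrix over $\C H$ has the same $\ell^2$-Betti number over $H$ and over $G$. If $H$ has finite index, then $\dim_H=[G:H]\dim_G$, and a matrix over $KG$ can be rewritten as a matrix over $KH$. Thus
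\begin{equation}\label{equation-subgroups}
\calC(H,K)\subseteq\calC(G,K),\qquad\text{and}\qquad [G:H]\cdot\calC(G,K)\subseteq\calC(H,K)\quad\text{if }[G:H]<\infty .
\end{equation}

\subsection{Approximation and change of embedding}

The class of sofic groups contains the residually finite groups and the amenable groups. It is closed under subgroups, direct products, directed unions, and extensions with amenable quotient \cite{ES}.

Let $F$ be a finitely generated free group. We say that quotients $G_i$ of $F$ \emph{converge} to a quotient $G$ if, for each $w\in F$ and all large $i$, the word $w$ is trivial in $G_i$ exactly when it is trivial in $G$.

\begin{theorem}[Jaikin-Zapirain \cite{Jaik}]\label{theorem-jaikin}
\leavevmode
\begin{enumerate}[a),leftmargin=1cm]
\item If sofic quotients $G_i$ of $F$ converge to $G$, then $\bt(A;G_i)\to\bt(A;G)$ for every matrix $A$ over $\C F$.
\item Let $G$ be sofic, let $A$ be a matrix over $KG$, and let $\iota\colon K\to\C$ be any field embedding. Then $\bt(\iota(A);G)=\bt(A;G)$.
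\end{enumerate}
\end{theorem}

Both statements follow from the sofic L\"uck approximation theorem over $\C$ proved in \cite{Jaik}. It expresses $\rk_G(A)$ as the limit of the normalized ranks of the finite matrices that $A$ defines along any sofic approximation of $G$.

\begin{lemma}\label{lemma-scalars}
Let $G$ be sofic, and let $K\subseteq K'\subseteq\C$ be fields with $[K':K]<\infty$. Then $[K':K]\cdot\calC(G,K')\subseteq\calC(G,K)$.
\end{lemma}

\begin{proof}
Given a matrix $A$ over $K'G$, replace each coefficient by its matrix of multiplication on $K'$ in a fixed $K$-basis. The result is a matrix over $KG$. After a change of basis over $\C$, it becomes the block sum of the matrices $\iota(A)$, where $\iota$ runs over the $[K':K]$ embeddings of $K'$ in $\C$ that fix $K$. Now apply Theorem \ref{theorem-jaikin} b).
\end{proof}

\subsection{Finite central subgroups}

Let $Z$ be a finite central subgroup of $G$. A character $\chi\in\wh Z$ determines the central projection $\varepsilon_\chi=|Z|^{-1}\sum_{z\in Z}\chi(z)^{-1}z$. Its trace is $1/|Z|$, and each $z\in Z$ acts on its range as the scalar $\chi(z)$. For an $r\times s$ matrix $A$ over $\C G$, put
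\begin{equation}\label{equation-sector}
\bt_\chi(A;G):=|Z|\cdot\dim_G\big(\ker A\cap\varepsilon_\chi\ell^2(G)^s\big)=|Z|\cdot\bt\left(\begin{pmatrix}A\\(1-\varepsilon_\chi)I_s\end{pmatrix};G\right).
\end{equation}

\begin{lemma}\label{lemma-sectors}
With this notation, the following hold.
\begin{enumerate}[a),leftmargin=1cm]
\item $|Z|\cdot\bt(A;G)=\sum_{\chi\in\wh Z}\bt_\chi(A;G)$.
\item If $\chi$ is trivial on a subgroup $Z_0\leq Z$, then $\bt_\chi(A;G)=\bt_\chi(A;G/Z_0)$.
\item Suppose that $G$ is sofic and that $A$ is a matrix over $KG$. Then $\bt_\chi(A;G)$ is constant on the orbits of $\Gal(K(e^{2\pi i/|Z|})/K)$ in $\wh Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projections $\varepsilon_\chi$ are central and add up to $1$, which gives a). The $Z_0$-invariant vectors of $\ell^2(G)$ form a copy of $\ell^2(G/Z_0)$, on which $\dim_{G/Z_0}=|Z_0|\dim_G$. This gives b). An element $\iota$ of the Galois group fixes $A$ and sends $\varepsilon_\chi$ to $\varepsilon_{\iota\circ\chi}$. So c) follows from Theorem \ref{theorem-jaikin} b), applied to the last matrix in \eqref{equation-sector}.
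\end{proof}

\section{Extensions by \texorpdfstring{$\Z$}{Z} and finite towers}\label{section-towers}

Let $G=H\rtimes\langle t\rangle$, where $t$ has infinite order. We write a vector $\xi\in\ell^2(G)^s$ as
$$\xi=\sum_{j\in\Z}t^{-j}x_j,\qquad x_j\in\ell^2(H)^s,$$
and call $x_j$ its $j$th \emph{layer}. This decomposition commutes with the right action of $H$. For a matrix $M$ over $\C H$, set $M^{(j)}=t^jMt^{-j}$. The $j$th layer of $M\xi$ is then $M^{(j)}x_j$, and the $j$th layer of $t^{-1}\xi$ is $x_{j-1}$.

Fix an $r\times s$ matrix $A$ over $\C G$. Let $\calS_{[i,j]}$ be the space of vectors in $\ker A$ whose layers vanish outside the interval $[i,j]$. It is the kernel of a finite matrix over $\C H$. Right multiplication by $t$ shifts the interval and preserves $\dim_H$. So we may define
$$\kappa_L(A):=\dim_H\calS_{[1,L]}=\dim_H\calS_{[i+1,i+L]}\quad(L\geq1),\qquad \kappa_0(A)=\kappa_{-1}(A):=0 .$$
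The next two lemmas are standard in substance, and we include their short proofs.

\begin{lemma}\label{lemma-layers}
The differences $\kappa_L(A)-\kappa_{L-1}(A)$, for $L\geq0$, form a non-decreasing sequence with limit $\bt(A;G)$. In particular $\kappa_L(A)/L\to\bt(A;G)$.
\end{lemma}

\begin{proof}
The subspaces $\calS_{[1,L]}$ and $\calS_{[2,L+1]}$ of $\calS_{[1,L+1]}$ intersect in $\calS_{[2,L]}$. Hence $\kappa_{L+1}+\kappa_{L-1}\geq2\kappa_L$, and the differences are non-decreasing. It remains to find the limit of $\kappa_L/L$.

Let $P$ be the orthogonal projection onto $\ker A$, and $\pi_L$ the orthogonal projection onto the layers $1,\dots,L$. Since $P$ is $G$-equivariant, $\Tr_H(\pi_LP\pi_L)=L\cdot\bt(A;G)$. The positive contraction $\pi_LP\pi_L$ dominates the projection onto $\calS_{[1,L]}$, and its range lies in $\pi_L(\ker A)$. Therefore
$$\kappa_L\leq L\cdot\bt(A;G)\leq\dim_H\ol{\pi_L(\ker A)} .$$
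Suppose that $A$ involves only powers $t^j$ with $|j|\leq w$. For $\xi\in\ker A$ we have $A\pi_L\xi=-A(1-\pi_L)\xi$, so this vector is supported on a fixed set of at most $4w$ layers. Thus $A$ maps $\ol{\pi_L(\ker A)}$ into a module of dimension at most $4wr$, with kernel contained in $\calS_{[1,L]}$. It follows that $\dim_H\ol{\pi_L(\ker A)}\leq\kappa_L+4wr$.
\end{proof}

\begin{lemma}\label{lemma-denominators}
Let $H$ be a normal subgroup of $G$ with $G/H\cong\Z$, and let $d$ be a positive integer. If $\calC(H,\C)\subseteq\frac1d\Z$, then $\calC(G,\C)\subseteq\frac1d\Z$.
\end{lemma}

\begin{proof}
The extension splits. By Lemma \ref{lemma-layers}, each element of $\calC(G,\C)$ is a limit of differences of elements of $\calC(H,\C)$, and $\frac1d\Z$ is closed.
\end{proof}

\subsection{A formula for computing \texorpdfstring{$\ell^2$}{l2}-Betti numbers}\label{subsection-formula}

We now take $G=(N\times R)\rtimes\langle t\rangle$, where $t$ normalizes both factors and $R$ is sofic. Fix $a\in N$ and put $a_j=t^jat^{-j}$. We assume that each subgroup $\langle a_0,\dots,a_k\rangle$ is residually finite. We do not assume that the $a_j$ commute.

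Let $M_0$ and $M_1$ be $r\times s$ matrices over $\C R$, and define
\begin{equation}\label{equation-sharp}
B:=M_0+M_1t^{-1},\qquad B^\sharp:=\begin{pmatrix}B\\(1-a_0)I_s\\(1-a_1)I_s\end{pmatrix}.
\end{equation}
Picture the layer $x_j$ as lying on the edge between the sites $j$ and $j+1$ of the line. The matrix $B$ imposes the flow equation $M_0^{(j)}x_j+M_1^{(j)}x_{j-1}=0$ at the site $j$. The additional rows of $B^\sharp$ require $x_j$ to be fixed by the two lamps $a_j$ and $a_{j+1}$ at the ends of its edge. We compute $\kappa_k(B)$ in the group $R\rtimes\langle t\rangle$, and set
$$\nu_k:=\kappa_k(B)-2\kappa_{k-1}(B)+\kappa_{k-2}(B)\qquad(k\geq1).$$
By Lemma \ref{lemma-layers}, these numbers are non-negative and their sum is at most $s$.

\begin{proposition}\label{proposition-formula}
With the convention $1/\infty=0$, we have
$$\bt(B^\sharp;G)=\sum_{k\geq1}\frac{\nu_k}{|\langle a_0,\dots,a_k\rangle|}.$$
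\end{proposition}

\begin{proof}
Fix $L\geq1$. The number $\kappa_L(B^\sharp)$ is the $\ell^2$-Betti number of a finite matrix $T$ over $\C[W\times R_0]$, where $W=\langle a_1,\dots,a_{L+1}\rangle$ and $R_0$ is a finitely generated subgroup of $R$. We first compute it with $W$ replaced by a finite quotient $\ol W$.

Let $V=\C\ol W$, and let $V_j\subseteq V$ be the subspace fixed under left multiplication by $a_j$ and $a_{j+1}$. The kernel of $T$ over $\ol W\times R_0$ consists of the tuples $(x_1,\dots,x_L)$ with $x_j\in V_j\otimes\ell^2(R_0)^s$ such that
\begin{equation}\label{equation-zigzag.system}
(1\otimes M_0^{(j)})x_j+(1\otimes M_1^{(j)})x_{j-1}=0\quad\text{in }V\otimes\ell^2(R_0)^r,\qquad 1\leq j\leq L+1,
\end{equation}
where $x_0=x_{L+1}=0$. This system makes sense for any diagram of vector spaces of the shape
\begin{equation}\label{equation-zigzag}
V\longleftarrow V_1\longrightarrow V\longleftarrow V_2\longrightarrow\cdots\longleftarrow V_L\longrightarrow V ,
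\end{equation}
with one space for each site and one for each edge. As a Hilbert $R_0$-module, its space of solutions depends only on the isomorphism class of the diagram, and it is additive under direct sums of diagrams.

By Gabriel's theorem for quivers of type $A$ \cite{Gab}, the diagram \eqref{equation-zigzag} is a direct sum of interval diagrams. These have $\C$ at the vertices of an interval, identity maps inside it, and $0$ elsewhere. All the maps in \eqref{equation-zigzag} are injective, so an interval that contains an edge contains both of its end sites. We call these summands \emph{towers}. For a tower with $k$ edges, the system \eqref{equation-zigzag.system} describes the vectors of $\ker B$ supported on those $k$ layers. Its contribution to the dimension over $R_0$ is therefore
$$\kappa_k(B)=\sum_{h=1}^k(k-h+1)\nu_h .$$
In other words, a tower contributes $\nu_h$ for each set of $h$ consecutive edges that it contains.

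The number of towers containing the edges $i,\dots,j$ is $\dim(V_i\cap\dots\cap V_j)$. Indeed, consider the families of vectors on these edges such that consecutive ones have the same image at their common site. For \eqref{equation-zigzag}, they form the space $V_i\cap\dots\cap V_j$. For a tower, they form a line if the tower contains all these edges, and the zero space otherwise. Now $V_i\cap\dots\cap V_j$ is the fixed space of the image $\ol W_{i,j}$ of $\langle a_i,\dots,a_{j+1}\rangle$, so it has dimension $|\ol W|/|\ol W_{i,j}|$. Dividing by $|\ol W|$, we obtain
$$\bt(T;\ol W\times R_0)=\sum_{1\leq i\leq j\leq L}\frac{\nu_{j-i+1}}{|\ol W_{i,j}|}.$$
Let $\ol W$ run through a sequence of finite quotients converging to $W$. Theorem \ref{theorem-jaikin} a) gives
$$\kappa_L(B^\sharp)=\sum_{k=1}^L\frac{(L-k+1)\,\nu_k}{|\langle a_0,\dots,a_k\rangle|}.$$
We divide by $L$ and apply Lemma \ref{lemma-layers}, using that $\sum_k\nu_k<\infty$.
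\end{proof}

For $N=\bigoplus_\Z\Z_2$, the towers are the runs of lamps in the state $+1$, and the proposition is a sum of the kind used in \cite{AC}. In our application the groups $\langle a_0,\dots,a_k\rangle$ will be infinite for large $k$, and the sum will have finitely many terms.

\section{A family of groups of lamplighter type}\label{section-groups}

\subsection{The approximating groups}\label{subsection-groups}

We write $\gamma_j(H)$ for the lower central series of a group $H$, with $\gamma_1(H)=H$.

\begin{definition}
A \emph{datum} is a pair $D=(c,m)$ of the following kind.
\begin{enumerate}[a),leftmargin=1cm]
\item $c=(c_1,c_2,\dots)$ is a non-decreasing sequence of positive integers with $c_1=1$. Its length $n$ is an integer $\geq2$ or $\infty$.
\item $m=(m_k)_{k\geq1}$ is a sequence of odd positive integers.
\end{enumerate}
The datum is \emph{finite} if $n<\infty$ and $m_k=1$ for all but finitely many $k$.
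\end{definition}

Let $N_c$ be the group with generators $a_i$, for $i\in\Z$, and relations
\begin{equation}\label{equation-relations}
a_i^2=1,\qquad \gamma_{c_j+1}\big(\langle a_{i+1},\dots,a_{i+j}\rangle\big)=1\qquad(i\in\Z,\ j\leq n).
\end{equation}
These are the groups used in \cite{OOS}. We put $W_k=\langle a_1,\dots,a_k\rangle\leq N_c$, and call $W_k$ and its shifts the \emph{windows} of length $k$.

\begin{lemma}\label{lemma-windows}
The windows have the following properties.
\begin{enumerate}[a),leftmargin=1cm]
\item Killing the generators outside a window defines a retraction of $N_c$ onto it. The window is presented by those relations \eqref{equation-relations} that involve only its own generators.
\item For $k\leq n$, the group $W_k$ is a finite $2$-group with abelianization $\Z_2^k$. If also $k\geq2$, then $|W_k|/|W_{k-1}|$ is even.
\item For $k>n$, the group $W_k$ is infinite and residually a finite $2$-group, and it has a free subgroup of index $|W_n|$.
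\item The intersection of the subgroups $\gamma_j(N_c)$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $I$ be an interval, and let $W'$ be the group presented by the generators and relations supported in $I$. Send $a_i$ to itself for $i\in I$, and to $1$ otherwise. An interval of length $j\leq n$ meets $I$ in an interval of length $j'\leq j$, or not at all. Since $c_{j'}\leq c_j$, all relations are respected. The resulting map $N_c\to W'$ is a left inverse of the natural map $W'\to N_c$.

b) A nilpotent group generated by finitely many involutions is a finite $2$-group. The abelianization is read from the presentation. It shows that $a_k\notin W_{k-1}$, so $W_{k-1}$ has even index.

c) By a), $W_k$ is the fundamental group of a segment of groups. The vertex groups are its windows of length $n$, and the edge groups are the windows of length $n-1$ that consecutive ones share. The edge groups are proper in the vertex groups, so $W_k$ is infinite. A subgroup that meets all conjugates of the vertex groups trivially acts freely on the Bass--Serre tree, and hence is free \cite{Serre}.

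The product of the retractions onto the vertex groups maps $W_k$ to a finite $2$-group, and is injective on each vertex group. Its kernel is thus a finitely generated free group. Such a group has a chain of characteristic subgroups of $2$-power index with trivial intersection. So $W_k$ is residually a finite $2$-group.

Finally, let the first vertex group act regularly on a set of $|W_n|$ points. Any two free actions of a finite group on this set are conjugate. Hence the action of the first edge group extends to a regular action of the second vertex group, and so on along the segment. We get a transitive action of $W_k$ in which all vertex groups act freely. A point stabilizer is free and has index $|W_n|$.

d) Every element of $N_c$ lies in a window. By a)--c), this window is a residually nilpotent retract of $N_c$.
\end{proof}

Next, let $Z_m=\bigoplus_{k\geq1}\langle z_k\rangle$, where $z_k$ has order $m_k$, and put $z_k=1$ for $k\leq0$. Let $E_m$ be the group generated by the central subgroup $Z_m$ and by elements $u_i,v_i$, for $i\in\Z$, subject to
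\begin{equation}\label{equation-hall}
u_iu_j=u_ju_i,\qquad v_iv_j=v_jv_i,\qquad v_ju_i=z_{j-i}\,u_iv_j .
\end{equation}
It is the semidirect product of $Z_m\times\bigoplus_i\langle u_i\rangle$ by $\bigoplus_j\langle v_j\rangle$. In particular $Z_m$ embeds in $E_m$, and the quotient is free abelian on the $u_i$ and the $v_i$.

\begin{definition}
For a datum $D=(c,m)$, we set
$$G_D:=(N_c\times N_c\times E_m)\rtimes\langle t\rangle .$$
The generators of the first copy of $N_c$ are denoted by $a_i$, and those of the second by $a_i'$. Conjugation by $t$ raises the indices of $a_i,a_i',u_i,v_i$ by one, and fixes $Z_m$.
\end{definition}

Each $G_D$ is generated by $t,a_0,a_0',u_0,v_0$. We regard it as a quotient of the free group $F$ on these five letters. The group $N_c$ is locally residually finite and $E_m$ is nilpotent, so $G_D$ is sofic. If $c$ has infinite length, then $N_c$ is locally finite and $G_D$ is elementary amenable.

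\begin{proposition}\label{proposition-discrete}
Let $D=(c,m)$ be a finite datum, with $c$ of length $n$, and let $\chi\in\wh{Z_m}$. Then:
\begin{enumerate}[a),leftmargin=1cm]
\item $\bt_\chi(B;E_m)\in\Z$ for every matrix $B$ over $\C E_m$;
\item $|W_n|^2\cdot\bt_\chi(B;G_D)\in\Z$ for every matrix $B$ over $\C G_D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Z=Z_m$. Let $E$ be a finitely generated subgroup of $E_m$ containing $Z$, and let $\Phi$ be a finitely generated free group, possibly trivial. We claim that
\begin{equation}\label{equation-claim}
\calC(\Phi\times\Phi\times E,\C)\subseteq\tfrac1{|Z|}\Z .
\end{equation}
The free nilpotent groups $\Phi_j=\Phi/\gamma_j(\Phi)$ are poly-$\Z$ and converge to $\Phi$, by the theorems of Magnus and Witt \cite[Chapter 5]{MKS}. The group $\Phi_j\times\Phi_j\times E$ is obtained from $Z$ by finitely many extensions with quotient $\Z$. Since $\calC(Z,\C)\subseteq\frac1{|Z|}\Z$, Lemma \ref{lemma-denominators} gives the same inclusion for this group. Theorem \ref{theorem-jaikin} a) now yields \eqref{equation-claim}. The case of trivial $\Phi$, together with \eqref{equation-sector}, proves a).

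A matrix over $\C[N_c\times N_c\times E_m]$ is supported in $W\times W\times E$ for some window $W$ of length greater than $n$ and some $E$ as above. By Lemma \ref{lemma-windows} c), this group has a subgroup $\Phi\times\Phi\times E$ of index $|W_n|^2$. By \eqref{equation-subgroups} and \eqref{equation-claim}, all $\ell^2$-Betti numbers arising from $N_c\times N_c\times E_m$ are integer multiples of $1/(|W_n|^2|Z|)$. The same holds for $G_D$ by Lemma \ref{lemma-denominators}, and b) follows from \eqref{equation-sector}.
\end{proof}

Let $D=(c,m)$ be a finite datum and $C$ a positive integer. We call a datum $(c',m')$, finite or not, a \emph{$C$-extension} of $D$ if $c$ is an initial segment of $c'$, all further entries of $c'$ are at least $C$, and $m'_k=m_k$ for $k\leq C$.

\begin{lemma}\label{lemma-stability}
Let $D$ be a finite datum, $B$ a matrix over $\C F$, and $\eta>0$. There is $C$ such that $|\bt(B;G_{D'})-\bt(B;G_D)|<\eta$ for all $C$-extensions $D'$ of $D$.
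\end{lemma}

\begin{proof}
By Theorem \ref{theorem-jaikin} a), it is enough to show that $G_{D_C}\to G_D$ as $C\to\infty$, whenever each $D_C$ is a $C$-extension of $D$. A word with non-zero exponent sum in $t$ is non-trivial in all these groups. Any other word can be rewritten in the letters $a_i,a_i',u_i,v_i$, and we may consider its three components separately.

If $(c',m')$ is a $C$-extension of $D$, then $N_{c'}$ is the quotient of $N_c$ by a subgroup of $\gamma_{C+1}(N_c)$. By Lemma \ref{lemma-windows} d), a given non-trivial element of $N_c$ survives in $N_{c'}$ once $C$ is large, while trivial elements stay trivial. Using \eqref{equation-hall}, a word in the $u_i,v_i$ can be put in the form $\prod u_i^{e_i}\prod v_j^{f_j}\prod z_k^{g_k}$, with finitely many non-zero exponents that do not depend on the datum. Whether it is trivial therefore depends on only finitely many of the $m_k$.
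\end{proof}

\subsection{Computing an \texorpdfstring{$\ell^2$}{l2}-Betti number modulo \texorpdfstring{$2$}{2}}\label{subsection-parity}

We apply Subsection \ref{subsection-formula} with $N$ the first copy of $N_c$, and with $R=N_c\times E_m$ the product of the other two factors. The lamps $a_j$ will bound the height of the towers. The lamps $a_j'$ will mark the ends of blocks, and $E_m$ will provide a test between the two ends.

Put $e_j=\frac12(1+a_j')$ and $f_j=\frac12(1-a_j')$. For $\lambda\in\C$, define the $8\times4$ matrix
$$B(\lambda):=\begin{pmatrix}
e_0(1-t^{-1})&0&0&0\\
0&e_0(1-t^{-1})&0&0\\
0&0&e_0(1-t^{-1})&0\\
0&0&0&e_0(1-t^{-1})\\
-f_0u_0&f_0&0&0\\
0&0&-\lambda f_0u_0&f_0\\
-f_0v_0t^{-1}&0&f_0t^{-1}&0\\
0&-f_0v_0t^{-1}&0&f_0t^{-1}
\end{pmatrix}.$$
It has the form $M_0+M_1t^{-1}$ required in \eqref{equation-sharp}, and we let $A(\lambda):=B(\lambda)^\sharp$. This is a $16\times4$ matrix over $\Q(\lambda)F$, independent of the datum. In terms of the layers $x_j=(x_j^1,x_j^2,x_j^3,x_j^4)$, the flow equations of $B(\lambda)$ at the site $j$ read
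\begin{align}
&e_j(x_j-x_{j-1})=0,\label{equation-flow}\\
&f_j(x_j^2-u_jx_j^1)=0,\qquad\qquad f_j(x_j^4-\lambda u_jx_j^3)=0,\label{equation-left}\\
&f_j(x_{j-1}^3-v_jx_{j-1}^1)=0,\qquad f_j(x_{j-1}^4-v_jx_{j-1}^2)=0.\label{equation-right}
\end{align}

\begin{proposition}\label{proposition-parity}
Let $D=(c,m)$ be a finite datum, with $c$ of length $n$, and let $\chi\in\wh{Z_m}$. The integer $|W_n|^2\cdot\bt_\chi(A(\lambda);G_D)$ is odd if and only if $\chi(z_{n-1})=\lambda$.
\end{proposition}

\begin{proof}
Append the rows $(1-\varepsilon_\chi)I_4$ to $B(\lambda)$. The resulting matrix $B_\chi$ still has the form $M_0+M_1t^{-1}$. Put
$$\kappa_k:=|Z_m|\cdot\kappa_k(B_\chi),\qquad \nu_k:=\kappa_k-2\kappa_{k-1}+\kappa_{k-2}.$$
The group $\langle a_0,\dots,a_k\rangle\cong W_{k+1}$ is infinite for $k\geq n$. So Proposition \ref{proposition-formula} and \eqref{equation-sector} give
\begin{equation}\label{equation-finite.sum}
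\bt_\chi(A(\lambda);G_D)=\sum_{k=1}^{n-1}\frac{\nu_k}{|W_{k+1}|}.
\end{equation}

Let $1\leq k\leq n-1$. The number $\kappa_k$ comes from the equations \eqref{equation-flow}--\eqref{equation-right} at the sites $1,\dots,k+1$, with $x_0=x_{k+1}=0$. They involve the second copy of $N_c$ only through the finite group $\langle a_1',\dots,a_{k+1}'\rangle\cong W_{k+1}$. Decomposing its regular representation, we get
\begin{equation}\label{equation-irreducibles}
|W_{k+1}|\cdot\kappa_k=\sum_{\pi}\dim(\pi)\,\kappa(\pi).
\end{equation}
Here $\pi$ runs over the irreducible complex representations of $W_{k+1}$, and $\kappa(\pi)$ is the number $\bt_\chi(\,\cdot\,;E_m)$ for the system in which each $a_j'$ is replaced by $\pi(a_j')$. Each $\kappa(\pi)$ is an integer, by Proposition \ref{proposition-discrete} a). Thus $|W_{k+1}|\kappa_k$ is an integer, and hence so is $|W_{k+1}|\nu_k$.

Multiply \eqref{equation-finite.sum} by $|W_n|^2$. By Lemma \ref{lemma-windows} b), the terms with $k<n-1$ become even integers. The last term becomes
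$$|W_n|\kappa_{n-1}-2|W_n|\kappa_{n-2}+|W_n|\kappa_{n-3},$$
in which the second and third summands are again even. It remains to find the parity of \eqref{equation-irreducibles} for $k=n-1$.

Since $W_n$ is a $2$-group, its irreducible representations have dimension $1$ or even dimension. Only the one-dimensional ones matter. They correspond to the $2^n$ ways of assigning a sign to each of $a_1',\dots,a_n'$. Fix such an assignment, and call a site \emph{marked} if its sign is $-1$. At an unmarked site $j$, the equations reduce to $x_j=x_{j-1}$. At a marked site they reduce to \eqref{equation-left} and \eqref{equation-right} with $f_j=1$, and these do not link $x_{j-1}$ with $x_j$. As $x_0=x_n=0$, a solution vanishes before the first marked site and after the last one. Between two consecutive marked sites $i<j$ it is a constant vector $(x^1,x^2,x^3,x^4)$, subject only to the four conditions shown in the following square:
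$$\begin{CD}
x^1 @>{u_i}>> x^2\\
@V{v_j}VV @VV{v_j}V\\
x^3 @>{\lambda u_i}>> x^4
\end{CD}$$
The vector is determined by $x^1\in\varepsilon_\chi\ell^2(E_m)$, which must satisfy $v_ju_ix^1=\lambda u_iv_jx^1$. By \eqref{equation-hall}, this means that $(\chi(z_{j-i})-\lambda)x^1=0$. So the block from $i$ to $j$ contributes $1$ to $\kappa(\pi)$ if $\chi(z_{j-i})=\lambda$, and $0$ otherwise.

The sites $i<j$ are consecutive marked sites for exactly $2^{n-(j-i+1)}$ assignments. This number is even unless $i=1$ and $j=n$. Hence $|W_n|\kappa_{n-1}$ is odd precisely when $\chi(z_{n-1})=\lambda$.
\end{proof}

\subsection{Galois orbits and \texorpdfstring{$\ell^2$}{l2}-Betti numbers}\label{subsection-main}

The next proposition compares two groups that differ only in the order of one commutator. It assumes nothing about the shape of the matrices $B_1$ and $B_2$.

\begin{proposition}\label{proposition-step}
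Let $p$ be an odd prime, $q$ a positive integer and $K$ a subfield of $\C$. Assume that the largest power of $2$ dividing $[K(\zeta_p):K]$ does not divide $q$. Let $B_1,B_2$ be matrices over $KF$, let $D$ be a finite datum, and let $C$ be a positive integer. Then $D$ has a finite $C$-extension $D^*$, whose first sequence is longer than that of $D$, such that
\begin{equation}\label{equation-requirement}
q\cdot\bt(A(\zeta_p);G_{D^*})\neq\bt(B_1;G_{D^*})-\bt(B_2;G_{D^*}).
\end{equation}
\end{proposition}

\begin{proof}
Write $D=(c,m)$. Choose $n$ greater than the length of $c$, with $n-1>C$ and $m_{n-1}=1$. Extend $c$ to a non-decreasing sequence $c'$ of length $n$ whose new entries are at least $C$. Let $m'$ be obtained from $m$ by setting $m'_{n-1}=p$. Both $(c',m)$ and $(c',m')$ are finite $C$-extensions of $D$. Call the corresponding groups $G'$ and $G''$, and write $z=z_{n-1}\in G''$. Then
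$$Z_{m'}=Z_m\times\langle z\rangle,\qquad G'=G''/\langle z\rangle .$$
Let $d=|W_n|^2$, where the window is taken in $N_{c'}$. For a matrix $B$ over $\C F$, define
$$\Delta(B):=d\,|Z_m|\,\big(p\cdot\bt(B;G'')-\bt(B;G')\big).$$
By Lemma \ref{lemma-sectors} a) and b), the characters that are trivial on $z$ cancel in this expression, and
\begin{equation}\label{equation-Delta}
\Delta(B)=\sum_{\chi\in\wh{Z_{m'}},\ \chi(z)\neq1}d\cdot\bt_\chi(B;G'').
\end{equation}
Every summand is an integer, by Proposition \ref{proposition-discrete} b).

Suppose that $B$ has coefficients in $K$. By Lemma \ref{lemma-sectors} c), the summands in \eqref{equation-Delta} are constant on Galois orbits over $K$. The map $\chi\mapsto\chi(z)$ sends such an orbit equivariantly onto the orbit of a primitive $p$th root of unity, which has $[K(\zeta_p):K]$ elements. So the size of each orbit is a multiple of $[K(\zeta_p):K]$, and the same is true of $\Delta(B)$.

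On the other hand, take $B=A(\zeta_p)$. By Proposition \ref{proposition-parity}, the odd summands in \eqref{equation-Delta} are those with $\chi(z)=\zeta_p$. There are $|Z_m|$ of them, and $|Z_m|$ is odd. Thus $\Delta(A(\zeta_p))$ is odd.

If \eqref{equation-requirement} failed for both $G'$ and $G''$, we would have $q\,\Delta(A(\zeta_p))=\Delta(B_1)-\Delta(B_2)$. Then $[K(\zeta_p):K]$ would divide an odd multiple of $q$, contrary to the assumption.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{theorem-main}
There is a datum $D$ such that $G=G_D$ is elementary amenable and the numbers $\alpha_p:=\bt(A(\zeta_p);G)$ have the following properties, for every odd prime $p$ and every subfield $K\subseteq\C$.
\begin{enumerate}[a),leftmargin=1cm]
\item The number $[K(\zeta_p):K]\,\alpha_p$ belongs to $\calC(G,K)$.
\item If $q$ is a positive integer and $q\alpha_p\in\calG(G,K)$, then $q$ is divisible by the largest power of $2$ dividing $[K(\zeta_p):K]$.
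\end{enumerate}
\end{theorem}

\begin{proof}
Part a) holds for every datum, by Lemma \ref{lemma-scalars}.

Fix a countable algebraically closed subfield $\Omega\subseteq\C$ of infinite transcendence degree over $\Q$. A \emph{requirement} is a tuple $(p,q,B_1,B_2)$, where $B_1,B_2$ are matrices over $\Omega F$, such that $p$, $q$ and the field generated by the coefficients of $B_1$ and $B_2$ satisfy the assumption of Proposition \ref{proposition-step}. There are countably many requirements, and we list them in a sequence.

We construct finite data $D_i$ and integers $C_0<C_1<\cdots$, starting from an arbitrary finite datum $D_0$ and $C_0=1$. Given $D_{i-1}$ and $C_{i-1}$, Proposition \ref{proposition-step} provides a finite $C_{i-1}$-extension $D_i$ of $D_{i-1}$, with a longer first sequence, that satisfies \eqref{equation-requirement} for the $i$th requirement. Apply Lemma \ref{lemma-stability} to the three matrices in that inequality. We find $C_i>C_{i-1}$ such that the inequality also holds for every $C_i$-extension of $D_i$.

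The first sequences of the $D_i$ are initial segments of a single infinite sequence $c$. Since $C_i\to\infty$, each entry of their second sequences is eventually constant, and we let $m$ be the limit. The datum $D=(c,m)$ is a $C_i$-extension of $D_i$ for all $i$. Hence $G=G_D$ satisfies \eqref{equation-requirement} for every requirement. It is elementary amenable because $c$ is infinite.

Suppose now that b) fails for some $p$, $q$ and $K$. Then $q\alpha_p=\bt(B_1;G)-\bt(B_2;G)$ for some matrices $B_1,B_2$ over $KF$. Let $K_0\subseteq K$ be the field generated by their coefficients. The degree $[K(\zeta_p):K]$ divides $[K_0(\zeta_p):K_0]$, so $K_0$ satisfies the assumption of Proposition \ref{proposition-step} too. As $K_0$ is finitely generated, there is an embedding $\iota\colon K_0\to\Omega$. The degree of $\zeta_p$ over $\iota(K_0)$ equals its degree over $K_0$, because it is the common degree of the irreducible factors of the $p$th cyclotomic polynomial. So $(p,q,\iota(B_1),\iota(B_2))$ is a requirement. By Theorem \ref{theorem-jaikin} b), applying $\iota$ does not change the two $\ell^2$-Betti numbers. This contradicts \eqref{equation-requirement}.
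\end{proof}

\begin{corollary}\label{corollary-fields}
Let $G$ be the group of Theorem \ref{theorem-main}.
\begin{enumerate}[a),leftmargin=1cm]
\item We have $\calC(G,\Q(\sqrt5))\not\subseteq\calG(G,\Q)$ and $\calC(G,\Q(\sqrt{-3}))\not\subseteq\calG(G,\R)$. In particular, $\calC(G,\Q)\subsetneq\calC(G,\R)\subsetneq\calC(G,\C)$.
\item For no finitely generated field $K\subseteq\C$ is $\calC(G,\C)$ contained in $\calG(G,K)$.
\item The sets $\calC(G,K)$ are pairwise different as $K$ runs over the fields $K_S=\Q(\zeta_p:p\in S)$, where $S$ is a set of odd primes.
\item There is no positive integer $q$ with $q\cdot\calC(G,\R)\subseteq\calG(G,\Q)$. Consequently, $\calC(G_1,\Q)\neq\calC(G_1,\R)$ for every group $G_1$ commensurable with $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
a) The degree of $\zeta_5$ is $2$ over $\Q(\sqrt5)$ and $4$ over $\Q$. So $2\alpha_5$ lies in $\calC(G,\Q(\sqrt5))$ but not in $\calG(G,\Q)$. Likewise, $\alpha_3$ lies in $\calC(G,\Q(\sqrt{-3}))$ but not in $\calG(G,\R)$.

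b) The algebraic numbers in $K$ form a number field. If the odd prime $p$ is unramified in it, then $[K(\zeta_p):K]=p-1$ is even, and $\alpha_p\notin\calG(G,K)$.

c) The degree of $\zeta_p$ over $K_S$ is $1$ for $p\in S$, and $p-1$ otherwise. Thus $\alpha_p\in\calC(G,K_S)$ if and only if $p\in S$.

d) We have $2\alpha_p\in\calC(G,\R)$ for all $p$. If $p\equiv1\pmod{4q}$, then $2q\alpha_p\notin\calG(G,\Q)$. Now let $G_0$ have finite index in both $G$ and $G_1$. If $\calC(G_1,\Q)=\calC(G_1,\R)$, then \eqref{equation-subgroups} gives $q\cdot\calC(G,\R)\subseteq\calC(G,\Q)$ with $q=[G:G_0][G_1:G_0]$.
\end{proof}

The problem in \cite{Gra16} is phrased for elements of the group algebra rather than for matrices. That version has a negative answer as well.

\begin{corollary}
Let $\Gamma=G\times\Sym(9)$. There is a self-adjoint element $T\in\R\Gamma$ such that $\bt(T;\Gamma)\notin\calG(\Gamma,\Q)$.
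\end{corollary}

\begin{proof}
The proof of Lemma \ref{lemma-scalars}, applied to $A(\zeta_{97})$ and $\R\subseteq\C$, gives a matrix $B$ over $\R G$ with $8$ columns and $\bt(B;G)=2\alpha_{97}$. The standard representation of $\Sym(9)$ identifies $M_8(\R)$, as a $*$-algebra, with $\varepsilon\,\R[\Sym(9)]$ for a central projection $\varepsilon$. We may thus view $B^*B\in M_8(\R G)$ as an element of $\varepsilon\,\R\Gamma$, and we put $T=B^*B+(1-\varepsilon)$. The standard representation occurs $8$ times in the regular one, so $\dim_G\ker T=16\alpha_{97}$. If $\bt(T;\Gamma)$ belonged to $\calG(\Gamma,\Q)$, then \eqref{equation-subgroups} would give $16\alpha_{97}\in\calG(G,\Q)$. This is impossible, because $32$ divides $[\Q(\zeta_{97}):\Q]=96$.
\end{proof}

\begin{remark}
Every $\alpha_p$ is irrational. Indeed, $G$ contains finite $2$-groups of unbounded order, so $\Z[\frac12]\subseteq\calG(G,\Q)$. A rational number has an odd multiple in $\Z[\frac12]$, whereas no odd multiple of $\alpha_p$ lies in $\calG(G,\Q)$.
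\end{remark}

By Lemma \ref{lemma-scalars}, a failure of divisibility is the only way in which algebraic coefficients can enlarge $\calC(G,\Q)$ for a sofic group. Our argument does not distinguish a field from its purely transcendental extensions, and it does not produce a finite presentation. The following questions are not answered here.

\begin{question}
Is there a sofic group $G$ for which $\calC(G,\C)$ is not contained in the $\Q$-linear span of $\calC(G,\Q)$? Is there a finitely presented group $G$ with $\calC(G,\Q)\neq\calC(G,\C)$?
\end{question}

\section{Countability of the set \texorpdfstring{$\calC(G,\C)$}{C(G,C)}}\label{section-countable}

In this section $G$ is an arbitrary countable group, and Theorem \ref{theorem-jaikin} is not available. Instead, we show that in any algebraic family of matrices the rank has a generic value. The interpolation argument is related to the natural transcendental extensions of Sylvester rank functions studied in \cite{Jaik} and \cite{JiLi}.

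Fix a finite subset of $G$ and a size $r\times s$. The $r\times s$ matrices over $\C G$ with entries supported in this subset form a finite-dimensional vector space $X$. We write $A(y)$ for the matrix corresponding to $y\in X$, and put $\rho(y)=\rk_G(A(y))$. Topological terms for subsets of $X$ refer to the Zariski topology over $\C$.

\begin{lemma}\label{lemma-generic}
Let $Y\subseteq X$ be an irreducible closed subvariety, and let $\alpha,\beta$ be real numbers. If the sets $\{y\in Y:\rho(y)\leq\alpha\}$ and $\{y\in Y:\rho(y)\geq\beta\}$ are both dense in $Y$, then $\beta\leq\alpha$.
\end{lemma}

\begin{proof}
Let $P_j$ be the space of functions on $Y$ given by polynomials of degree at most $j$, and let $h_j=\dim_\C P_j$. This sequence is non-decreasing and has at most polynomial growth, so $\liminf_jh_{j+1}/h_j=1$. Since $A(y)$ depends linearly on $y$, multiplication by it defines a $G$-equivariant operator
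$$\Psi_j\colon P_j\otimes\ell^2(G)^s\longrightarrow P_{j+1}\otimes\ell^2(G)^r .$$
It satisfies $\mathrm{ev}_y\circ\Psi_j=A(y)\circ\mathrm{ev}_y$, where $\mathrm{ev}_y$ is evaluation at $y\in Y$.

A non-zero element of $P_j$ cannot vanish on a dense subset of $Y$. Hence every dense subset contains $h_j$ points at which evaluation gives an isomorphism $P_j\to\C^{h_j}$.

Choose $h_{j+1}$ such points $y_i$ for $P_{j+1}$, with $\rho(y_i)\leq\alpha$. Up to an isomorphism of its target, $\Psi_j$ factors through $\bigoplus_iA(y_i)$. So $\rk_G(\Psi_j)\leq h_{j+1}\alpha$. Next choose $h_j$ such points $y_i'$ for $P_j$, with $\rho(y_i')\geq\beta$. The composition of $\Psi_j$ with evaluation at these points is $\bigoplus_iA(y_i')$, up to an isomorphism of its source. So $\rk_G(\Psi_j)\geq h_j\beta$. Thus $h_j\beta\leq h_{j+1}\alpha$ for all $j$, and the lemma follows.
\end{proof}

\begin{theorem}\label{theorem-countable}
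The set $\calC(G,\C)$ is countable for every countable group $G$.
\end{theorem}

\begin{proof}
There are countably many spaces $X$ as above, so it suffices to show that each $\rho(X)$ is countable. We prove that $\rho(Y)$ is countable for every irreducible closed subvariety $Y\subseteq X$, by induction on $\dim Y$. This is clear when $Y$ is a point.

In general, let $\rho_Y$ be the infimum of the numbers $\alpha$ such that $\{\rho\leq\alpha\}$ is dense in $Y$. It lies in $[0,s]$. For an integer $k\geq1$, the set $\{\rho\leq\rho_Y-\frac1k\}$ is not dense, by the definition of $\rho_Y$. The set $\{\rho\leq\rho_Y+\frac1{2k}\}$ is dense, so $\{\rho\geq\rho_Y+\frac1k\}$ is not dense, by Lemma \ref{lemma-generic}. Therefore the points of $Y$ with $\rho\neq\rho_Y$ lie in a countable union of proper closed subsets of $Y$. Each of these is a finite union of irreducible varieties of smaller dimension, on which $\rho$ takes countably many values by the induction hypothesis.
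\end{proof}

\begin{remark}
For the group of Theorem \ref{theorem-main}, the countable set $\calC(G,\C)$ thus has continuum many different subsets of the form $\calC(G,K)$. For an arbitrary countable group, Theorem \ref{theorem-countable} shows that $\calC(G,\C)=\calC(G,K)$ for some countable field $K$. By Corollary \ref{corollary-fields} b), this field cannot always be chosen finitely generated, even when $G$ is finitely generated and elementary amenable.
\end{remark}

\end{document}
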